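# Specific heat of a charged Fermi system near a ferromagnetic quantum phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The specific heat of a three-dimensional metal near a ferromagnetic quantum critical point is obtained with the electromagnetic field of the magnetization fluctuations included. Eddy currents make the Hertz–Millis fixed point, which has dynamical exponent $z=3$, unstable towards a fixed point with $z=5$. The $T\ln T$ law is then an intermediate asymptote. At the lowest temperatures $C\propto T^{3/5}$ for isotropic and easy-plane magnets, and $C\propto T^{4/5}$ for easy-axis magnets. We give the amplitudes in closed form, and one formula with an explicit error bound that covers all the crossovers. The calculation is made within the Hertz–Millis description of the fermions. The crossover temperature is negligible for transition-metal alloys and much higher for weakly coupled local moments.

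## I. Introduction

A logarithmic growth of $C/T$ is the usual thermodynamic sign of non-Fermi-liquid behavior near a ferromagnetic quantum phase transition. It is seen in Ni$_x$Pd$_{1-x}$ [1] and in CeRh$_6$Ge$_4$ [2], and it follows from the renormalization group (RG) theory of Landau-damped spin fluctuations with $z=3$ [3–5]. Grosu, Bodea and Crisan [6] applied this theory to electrons coupled to magnetic moments. They found $C=\gamma_0T+\gamma_1T\ln T$ and left the value of $z$ open.

These calculations ignore the electron charge. However, a fluctuation of the magnetization carries magnetic flux, and flux leaves a conductor only after the time $4\pi\sigma\mu/c^2q^2$. In a clean metal the transverse conductivity is $\sigma\propto1/q$, and at the critical point the permeability is $\mu\propto1/q^2$. This time therefore grows as $q^{-5}$, faster than the spin relaxation time $q^{-3}$.

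We show that this effect changes the specific heat. Let $n$ be the number of soft components of the magnetization, $a$ the spin stiffness, and $\theta=4\pi e^2k_F^2/c^2$. At the critical point, as $T\to0$,

$$
C\simeq\begin{cases}0.0282\,(n-1)\,(\theta T/a)^{3/5},& n=2,3,\\[2pt] 0.118\,(a/4\pi)^{1/2}(\theta T/a)^{4/5},& n=1.\end{cases}\tag{1}
$$

Neither the spin damping constant nor the electron mass appears in Eq. (1).

Section II defines the model and Sec. III gives its scaling equations. The specific heat is derived in Sec. IV. Section V compares the result with earlier work and states its limits.

## II. Model

We use Gaussian units with $\hbar=k_B=1$. The magnetization ${\bf M}$ has $n=3$ (isotropic), $n=2$ (easy plane) or $n=1$ (easy axis) soft components, and the hard components are set to zero. Without the electromagnetic field, the susceptibility at Matsubara frequency $\omega$ is given by

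$$
\chi_0^{-1}({\bf q},\omega)=\delta+aq^2+\alpha|\omega|/q .\tag{2}
$$

Reference [6] keeps a further term proportional to $\Delta\omega/q^2$. The exchange splitting $\Delta$ is proportional to the mean magnetization. It vanishes in the paramagnetic phase, which is the phase considered here.

The induction ${\bf B}=\nabla\times{\bf A}$ adds the energy density $({\bf B}-4\pi{\bf M})^2/8\pi$. The electrons also couple to the transverse vector potential. Integrating them out for $|\omega|\ll vq$ gives the quadratic form

$$
\pi|\omega|\oint\frac{dS}{(2\pi)^3|{\bf v}|}\,\delta({\bf v}\cdot{\bf q})\Big|\frac ec\,{\bf v}\cdot{\bf A}\Big|^2=\frac{e^2k_F^2}{4\pi c^2}\,\frac{|\omega|}{q}\,|{\bf A}|^2 .\tag{3}
$$

The integral runs over the Fermi surface and includes the spin sum, and the right side holds for a sphere. This is the kernel of the anomalous skin effect [7].

Introduce the transverse field ${\bf b}={\bf B}/4\pi$, so that $|{\bf A}|=4\pi|{\bf b}|/q$. The action becomes

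$$
S=\frac T2\sum_\omega\int_q\Big[\chi_0^{-1}|{\bf M}|^2+G|{\bf b}-{\bf M}|^2+\frac{\theta|\omega|}{q^3}|{\bf b}|^2\Big]+\frac u4\int d\tau\,d^3x\,({\bf M}^2)^2,\tag{4}
$$

where $\int_q=\int_{q<\Lambda}d^3q/(2\pi)^3$, $u>0$, and

$$
G=4\pi,\qquad\theta=4\pi e^2k_F^2/c^2 .\tag{5}
$$

We keep $G$ as a symbol, so that the usual theory is the limit $G,\theta\to0$. We have dropped the displacement current and higher powers of $\omega/vq$ and $q/k_F$. Landau diamagnetism is absorbed in the constants.

The quadratic action splits into blocks. Choose a basis ${\bf e}_p$ of the soft subspace that diagonalizes the form $|\hat{\bf q}\cdot{\bf M}|^2$, with eigenvalues $w_p$. If $\vartheta$ is the angle between ${\bf q}$ and the crystal axis,

$$
\{w_p\}=\{0,0,1\}\ \ (n=3),\qquad\{0,\sin^2\vartheta\}\ \ (n=2),\qquad\{\cos^2\vartheta\}\ \ (n=1).\tag{6}
$$

The transverse projections of the ${\bf e}_p$ are mutually orthogonal and have lengths $\sqrt{1-w_p}$. Each component of ${\bf M}$ therefore mixes with one polarization of ${\bf b}$, and the pair has the kernel $K+|\omega|D$, with

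$$
K=\begin{pmatrix}r_q+G&-G\sqrt{1-w}\\-G\sqrt{1-w}&G\end{pmatrix},\qquad D=\begin{pmatrix}P&0\\0&Q\end{pmatrix}.\tag{7}
$$

Here $P=\alpha/q$, $Q=\theta/q^3$ and $r_q=r+aq^2$. We have replaced $\delta$ by the renormalized mass $r\ge0$, which is determined in Sec. IV. For $n=3$ the component with $w=1$ has no partner. For $n=1$ one polarization of ${\bf b}$ has no partner.

## III. Scaling equations

We rescale $q\to qe^l$ and $\omega\to\omega e^{zl}$ at fixed $a$. Shell integration does not renormalize $G$, $\alpha$ or $\theta$, because the vertex $u$ involves only ${\bf M}$ and generates terms analytic in ${\bf q}$ and $\omega$. To first order in $u$,

$$
\begin{aligned}
&\frac{dT}{dl}=zT,&&\frac{d\delta}{dl}=2\delta+(n+2)uf_1,&&\frac{du}{dl}=(1-z)u,\\
&\frac{dG}{dl}=2G,&&\frac{d\alpha}{dl}=(3-z)\alpha,&&\frac{d\theta}{dl}=(5-z)\theta ,
\end{aligned}\tag{8}
$$

where $f_1$ is the contribution of the shell to $\langle{\bf M}^2\rangle/n$.

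The Hertz fixed point has $z=3$ and $G=\theta=0$. Both $G$ and $\theta$ are relevant there, with eigenvalue $2$. They define a dipolar scale and an eddy-current scale,

$$
q_d=(G/a)^{1/2},\qquad q_x=(\theta/\alpha)^{1/2},\qquad T_i=\frac{aq_i^3}{2\pi\alpha}\quad(i=d,x,\Lambda),\tag{9}
$$

with $q_\Lambda=\Lambda$. In describing the regimes we take $q_x\ll q_d\ll\Lambda$.

As $G$ grows, the longitudinal part of ${\bf M}$ is frozen and ${\bf b}$ is locked to the transverse part. A component with $w=0$ then has the kernel $\delta+aq^2+(\alpha/q+\theta/q^3)|\omega|$. Its fixed point has

$$
z=5,\tag{10}
$$

and there $\alpha$ and $u$ are irrelevant, with eigenvalues $-2$ and $-4$.

For $n=1$ no component has $w\equiv0$. The soft modes have $q_z\sim q^2/q_d$, so the axis counts as two dimensions. Again $z=5$, and $u$ has eigenvalue $-5$. The singular free energy therefore scales as $T^{8/5}$ for $n=2,3$ and as $T^{9/5}$ for $n=1$.

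In all cases $u$ is dangerously irrelevant, as in Ref. [4]. Its leading effect is the self-consistent mass shift. By the usual power counting, higher orders renormalize $a$, $\delta$ and $u$ by finite amounts. Otherwise they matter only in the narrow classical critical region around the Curie line.

## IV. Specific heat

All quantities below are per unit volume, and the regular Sommerfeld term is omitted. We first calculate the Gaussian specific heat $C_G(T,r)$ and then include the interaction.

*One mode.* We have $\det(K+|\omega|D)=\det K\prod_j(1+|\omega|\tau_j)$, where the relaxation times $\tau_j\ge0$ are the eigenvalues of $K^{-1/2}DK^{-1/2}$. Each factor contributes the thermal free energy

$$
-\int_0^\infty\frac{d\omega}{\pi}\,\frac{\arctan\omega\tau}{e^{\omega/T}-1}=-TL(x),\qquad x=\frac1{2\pi T\tau}.\tag{11}
$$

Here $L(x)=\ln\Gamma(x)-(x-\frac12)\ln x+x-\frac12\ln2\pi$, by Binet's second formula [8]. The specific heat of the mode is $h(x)=x^2L''(x)$.

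Binet's first formula reads $L(x)=\int_0^\infty dt\,e^{-xt}(y\coth y-1)/t^2$, with $y=t/2$. Two integrations by parts give

$$
h(x)=\int_0^\infty dt\,e^{-xt}\,\frac{y\coth y-1}{2\sinh^2y}.\tag{12}
$$

The weight in Eq. (12) lies between $0$ and $1/6$, and its integral is $1/2$. Hence $h$ decreases from $1/2$, $|h'|\le1/6x^2$, and $h=1/6x+O(x^{-3})$ at large $x$. Writing $k(\tau)=h(1/2\pi T\tau)$, with $k(0)=0$, we obtain

$$
|k(\tau)-k(\tau')|\le\kappa(|\tau-\tau'|),\qquad\kappa(\tau)=\min\Big(\frac12,\frac{\pi T\tau}3\Big).\tag{13}
$$

Two integrals will be needed. From Eq. (11) and $\int_0^\infty x^{s-1}\arctan(t/x)\,dx=\pi t^s/[2s\cos(\pi s/2)]$,

$$
I(s)\equiv\int_0^\infty dx\,x^{s-1}h(x)=\frac{\pi\,\Gamma(2+s)\,\zeta(1+s)}{(2\pi)^{1+s}\cos(\pi s/2)},\qquad0<s<1.\tag{14}
$$

For $2\pi\lambda T<3\Lambda^3$, direct integration gives

$$
E(\lambda)\equiv\int_q\kappa(\lambda/q^3)=\frac{\lambda T}{18\pi}\Big[1+\ln\frac{3\Lambda^3}{2\pi\lambda T}\Big].\tag{15}
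$$

*The crossover formula.* Let $\tau_1\ge\tau_2$ be the two times of the block (7), and let $\tau_e=Q/G$. Since $\det K=G(r_q+Gw)$, the trace of $K^{-1}D$ is

$$
\tau_1+\tau_2=\tau_0+\frac{r_q}{r_q+Gw}\,\tau_e,\qquad\tau_0=\frac{P+Q}{r_q+Gw}.\tag{16}
$$

The Rayleigh quotients of the two basis vectors give $\tau_2\le\tau_e$ and $\tau_2\le P/(r_q+G)$. Equation (16) then implies $|\tau_1-\tau_0|\le\tau_e$, so by Eq. (13)

$$
|k(\tau_1)+k(\tau_2)-k(\tau_0)|\le2\kappa(\tau_e).
$$

The unpaired $w=1$ component has the time $P/(r_q+G)$, which is within $\tau_e$ of $\tau_0$. The unpaired polarization of ${\bf b}$ has the time $\tau_e$. Adding all the modes, we find

$$
\boxed{\,C_G(T,r)=\sum_{p=1}^n\int_q h\!\left(\frac{q^3\,(r+aq^2+Gw_p)}{2\pi T\,(\theta+\alpha q^2)}\right)+R,\qquad|R|\le5E(\theta/G).\,}\tag{17}
$$

The bound on $R$ does not depend on $r$, $a$ or $\alpha$. It has the size of the electromagnetic specific heat of a nonmagnetic metal [9]. Up to a logarithm, this is smaller than the Sommerfeld term by the factor $e^2v/c^2\sim10^{-5}$.

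*The logarithmic regimes.* Let $r=0$. For $T_d\ll T\ll T_\Lambda$ we may drop $G$ and $\theta$ in the integral. Each component then gives

$$
\frac{\alpha T}{18\pi a}\Big[\ln\frac{T_\Lambda}T+c_0\Big],\qquad c_0=\ln2\pi-\psi(3)-\frac{\zeta'(2)}{\zeta(2)}\simeq1.485 .\tag{18}
$$

The constant $c_0$ follows from the expansion of Eq. (14) about $s=1$. This is the known law [4–6].

For $T_x\ll T\ll T_d$ we may drop only $\theta$. The $n-1$ components with $w=0$ still give Eq. (18). The remaining component gives at most $(\pi T/3)\int_q\alpha/[q(aq^2+Gw)]$, and this integral converges in all three cases of Eq. (6). The slope of $C/T$ against $\ln(1/T)$ is thus multiplied by $2/3$, $1/2$ and $0$ for $n=3,2,1$.

*The asymptotic regime.* Now let $T\to0$ at fixed couplings. The estimates in this part are uniform in $r\ge0$.

The spin damping contributes at most $\alpha/aq^3$ to $\tau_0$. By Eq. (13), setting $\alpha=0$ changes each term of Eq. (17) by at most $E(\alpha/a)=O(T\ln T)$. After this step the $w=1$ term is bounded by $E(\theta/G)$.

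For $w=\sin^2\vartheta$, the angular average of $1/(aq^2+Gw)$ is $O(\ln q)$. Using $k\le1/2$ for $q^3<T$ and $k\le\pi T\tau/3$ otherwise, this term is $O(T\ln^2T)$. In the $w=0$ terms, removing the cutoff costs $O(T)$.

Define $q_T=(2\pi\theta T/a)^{1/5}$ and $\rho=r/aq_T^2$. For $n=2,3$ we obtain

$$
C_G=\frac{(n-1)\,q_T^3}{2\pi^2}\int_0^\infty dp\,p^2\,h\big(p^3(\rho+p^2)\big)+O(T\ln^2T).\tag{19}
$$

For $n=1$ we put $\cos\vartheta=tq/q_d$ and extend the integrals to all $q$ and $t$. The added region $q>\Lambda$, $|\cos\vartheta|<1$ gives $O(T)$. With $\eta=tq/q_d$, the added region $|\eta|>1$ gives at most a constant times $T\int_1^\infty d\eta\,\eta^{-2}\ln(\eta^5/T)$. Therefore

$$
C_G=\frac{q_T^4}{4\pi^2q_d}\int_0^\infty dp\,p^3\int_{-\infty}^\infty dt\;h\big(p^3[\rho+p^2(1+t^2)]\big)+O(T\ln T).\tag{20}
$$

At $\rho=0$ both integrals reduce to Eq. (14). With $B$ the beta function, the leading terms are

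$$
C_G\simeq\frac{(n-1)\,I(3/5)}{10\pi^2}\,q_T^3\quad(n=2,3),\qquad C_G\simeq\frac{I(4/5)\,B(\frac12,\frac3{10})}{20\pi^2}\,\frac{q_T^4}{q_d}\quad(n=1).\tag{21}
$$

These are the two lines of Eq. (1). The first dominates for $T\ll T_x$. The second overtakes the linear term only for $T\lesssim T_x(q_x/q_d)^5$.

For $\rho\gg1$, the substitution $x=\rho p^3$ turns the integral in Eq. (19) into $[\ln\rho^{5/2}+O(1)]/18\rho$. The singular term is then

$$
\frac{(n-1)\,\theta T}{18\pi r}\,\ln\frac{T_r}T,\qquad T_r=\frac{r^{5/2}}{2\pi\theta a^{3/2}} .\tag{22}
$$

Thus $T\ln T$ reappears away from the critical point, with a coefficient proportional to the static susceptibility.

*The interaction.* The self-consistent free energy is

$$
F=F_G(T,r)-\frac{(r-\delta)^2}{4\bar u},\qquad r=\delta+\bar uX(T,r),\tag{23}
$$

where $\bar u=(n+2)u/n$ and $X=\langle{\bf M}^2\rangle=2\partial_rF_G$. Equation (23) is exact for a quartic term of infinite range. For the local term in Eq. (4) it is the leading order identified in Sec. III. Since $F$ is stationary in $r$, the entropy is $-\partial_TF_G$. Differentiating once more,

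$$
C=C_G(T,r)-\frac{\bar uT}2\,\frac{(\partial_TX)^2}{1-\bar u\,\partial_rX},\qquad\partial_rX<0 .\tag{24}
$$

Put $s_j=-\partial_r\ln\tau_j\ge0$ and $g(x)=-xL'(x)=x\int_x^\infty h(x')\,dx'/x'^2$. Then $g\le\min(\frac12,1/12x)$. By Eq. (11), the thermal part of $X$ and its derivative are

$$
X_{\rm th}=2T\int_q\sum_js_j\,g(x_j),\qquad\partial_TX=2\int_q\sum_js_j\,h(x_j).\tag{25}
$$

The magnetic propagator of a block is $\partial_r\ln\det(K+|\omega|D)=\sum_js_j/(1+|\omega|\tau_j)$. Its limits at small and large $\omega$ give

$$
s_1+s_2=\frac1{r_q+Gw},\qquad s_2\le\frac{\tau_2}P\le\frac1G .
$$

Moreover, $\tau_1\le\tau_0+\tau_e\le{\rm const}/[q^3(aq^2+Gw)]$ for $q<\Lambda$ and all $r\ge0$.

Inserting these bounds in Eq. (25) and rescaling as before, we find that $X_{\rm th}/T$ and $\partial_TX$ are $O(T^{1/5})$ for $n=2,3$ and $O(T^{2/5})$ for $n=1$. The second term of Eq. (24) is therefore $O(T^{7/5})$, uniformly in $r$. Hence Eqs. (19) and (20) hold for the full $C$, with $r=r(T)$.

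The same bounds allow dominated convergence in Eq. (25) when $T\to0$ and $\rho\to0$. Using $\int_0^\infty x^{s-1}g\,dx=I(s)/(1+s)$, we obtain

$$
X_{\rm th}\simeq\frac{(n-1)\,I(1/5)}{6\pi^2a}\,Tq_T\quad(n=2,3),\qquad X_{\rm th}\simeq\frac{I(2/5)\,B(\frac12,\frac9{10})}{14\pi^2a\,q_d}\,Tq_T^2\quad(n=1).\tag{26}
$$

At $T=0$ we have $X(0,0)-X(0,r)\simeq\Pi r$. The constant $\Pi$ is finite, because the propagator is bounded by Eq. (2) at $\delta=0$, which gives $\Pi\le n\int_q1/(\pi\alpha aq)$. We measure $\delta$ from its critical value, which absorbs $X(0,0)$.

At $\delta=0$, Eq. (23) gives $r\le\bar uX_{\rm th}$. So $\rho\to0$, and $r\simeq\bar uX_{\rm th}/(1+\bar u\Pi)$. The Curie line follows from $r=0$, that is, $-\delta=\bar uX_{\rm th}$. Thus

$$
r\propto T^{6/5},\quad T_c\propto|\delta|^{5/6}\quad(n=2,3);\qquad r\propto T^{7/5},\quad T_c\propto|\delta|^{5/7}\quad(n=1).\tag{27}
$$

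The exponents for $z=3$ are $4/3$ and $3/4$ [4].

Finally, the bounds on $h'$ make the integrals in Eqs. (19) and (20) Lipschitz in $\rho$. Replacing $r(T)$ by zero therefore changes $C$ by $O(T^{7/5})$ at most. This establishes Eq. (1) for the interacting model (23), with corrections $O(T\ln^2T)$.

*Other band structures.* For $n=2,3$ the result does not require a spherical Fermi surface or inversion symmetry. Replace $aq^2$ by $q^2{\sf A}(\hat{\bf q})$, where ${\sf A}$ is a positive definite matrix on the soft subspace. We assume that symmetry forbids terms linear in ${\bf q}$, and that all angular functions are bounded.

By Eq. (3), the damping of ${\bf b}$ is $|\omega|\,\Theta(\hat{\bf q})/q^3$, where

$$
{\bf b}^*\Theta\,{\bf b}=\frac{\pi G^2e^2}{c^2}\oint\frac{dS}{(2\pi)^3}\,\delta(\hat{\bf v}\cdot\hat{\bf q})\,\big|(\hat{\bf v}\times\hat{\bf q})\cdot{\bf b}\big|^2 .\tag{28}
$$

Adding the spin vertex to the current vertex in Eq. (3) gives an ${\bf M}$–${\bf M}$ block of $D$ of order $q^{-1}$ and a mixed block of order $q^{-2}$. Since $\|K^{-1}\|=O(q^{-2})$, Weyl's inequality shows that dropping both blocks moves each $\tau_j$ by $O(q^{-4})$. By Eq. (13) this changes $C_G$ by $O(T^{3/4})$.

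The nonzero times are then the eigenvalues of $q^{-3}\Theta\,(K^{-1})_{bb}$. Here $(K^{-1})_{bb}=G^{-1}+\chi_\perp$, and $\chi_\perp$ is the transverse block of the static susceptibility $(q^2{\sf A}+G\hat{\bf q}\hat{\bf q})^{-1}$ at $r=0$.

Let $V$ be the space of soft vectors orthogonal to ${\bf q}$, and let a subscript $V$ denote restriction to it. As $q\to0$, the matrix $q^2\chi_\perp$ stays bounded and tends to ${\sf A}_V^{-1}$ on $V$ and to zero on its complement. Dominated convergence gives

$$
C_G\simeq\frac{I(3/5)}{10\pi^2}\,(2\pi T)^{3/5}\,\Big\langle{\rm Tr}\,\big({\sf A}_V^{-1}\Theta_V\big)^{3/5}\Big\rangle_{\hat{\bf q}} .\tag{29}
$$

The amplitude depends only on the static stiffness and on the geometry of the Fermi surface.

## V. Discussions

We first compare with the earlier RG calculations. Zülicke and Millis [5] obtained the crossover functions of the neutral theory for $z=2,3,4$, and Ref. [6] obtained the logarithm for its model. Equation (17) contains the $z=3$ result as its high-temperature limit and shows where it ends. It also answers the question about $z$ left open in Ref. [6]. In the paramagnetic phase the term in $\Delta$ imposes no constraint, and for a clean metal the exponent crosses over from $3$ to $5$.

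The separate ingredients are known:

- Holstein, Norton and Pincus [9] found a $T\ln T$ term due to damped transverse photons, which was studied further in Refs. [10–12]. Equation (22) is their term multiplied by the permeability $G/r$.
- The static coupling of ${\bf A}$ to a soft magnetization is familiar from magnetic superconductors [13,14], and eddy currents are familiar from ferromagnetic resonance [15].
- The static effects of dipolar forces were found in Refs. [16,17]. The loss of the logarithm for $n=1$ resembles the effect of strain on a nematic critical point [18].

To our knowledge, the $z=5$ fixed point that results from combining these ingredients, and Eqs. (17), (21), (27) and (29), have not been given before.

Our treatment of the fermions has the same status as that of Refs. [3–6], and it is not a proof for the full fermion problem. The Gaussian determinant is the first correction in the inverse number of fermion flavors. It is also the singular part of the Eliashberg free energy [19]. Singular vertices from fermion loops are omitted.

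These vertices are known to drive the transition first order in clean centrosymmetric metals [20,21]. Noncentrosymmetric metals have been argued to escape this [22], although the point is disputed [23,24]. This is why we included such metals in Eq. (29). Nonanalytic corrections to the orbital susceptibility [25] would also enter the static kernel, and we have not evaluated them. They could limit the range of Eq. (1), as could superconductivity.

The mechanism does not depend on the form of the static kernel, because the derivation of Eq. (17) used only $r_q,P,Q\ge0$. If $aq^2$ is replaced by $aq^{2-\epsilon}$ with $0\le\epsilon<2$, the same formula gives $C_G\propto T^{3/(5-\epsilon)}$ for $n=2,3$. This is always more singular than $T\ln T$.

Equation (1) also requires a mean free path longer than $1/q_T$. At longer wavelengths $Q\propto q^{-2}$, and the same formula gives $C_G\propto T^{3/4}$ for $n=2,3$. This remains true when spin-flip scattering makes $P$ constant, in which case the neutral theory would give a finite $C/T$.

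We close with order-of-magnitude estimates. We take free-electron values, $k_F=1\,$Å$^{-1}$, $v=10^6\,$m/s and $a/\alpha=v/6\pi k_F^2$.

If the conduction electrons carry the magnetization, then $\alpha=\pi^3/2\mu_B^2k_F^2$. This gives $T_d\sim1\,$mK and $T_x\sim10^{-12}\,$K. The logarithm measured in Ni$_x$Pd$_{1-x}$ [1] is therefore unaffected, and for such metals Eq. (1) is a statement of principle.

If local moments carry the magnetization, let $M_s$ be its saturation value and $2J$ the splitting of the conduction band at saturation. Then $\alpha=J^2k_F^2/2\pi M_s^2v^2$ and $q_x=4\pi M_sev/(\sqrt2\,cJ)$. For $4\pi M_s=1\,$T and $J=10\,$meV we find $1/q_x\sim10^2\,$Å and $T_x\sim10^{-4}\,$K, and a larger stiffness raises $T_x$ in proportion. Clean metals with large, weakly coupled moments are thus the place to look for $C/T\propto T^{-2/5}$.
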